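\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title[Combinatorial Stars and Period Matrices]{Short Proofs of Convergence for the Combinatorial Star Operator and Period Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of Wilson's theorems that the
combinatorial star operator and the combinatorial period matrix converge to
their smooth counterparts. Both follow from an exact formula for the error of
Whitney interpolation. For period matrices, a comparison of two norms on
cohomology replaces the convergence theory of Hodge decompositions, and shows
that the error is at most a constant times the square of the mesh.
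\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper gives simpler proofs of the two main theorems of Wilson \cite{W}.
Let $M$ be a closed oriented Riemannian manifold and $K$ a triangulation of
mesh $\eta$. Integration $R$ sends forms to cochains, and the Whitney map $W$
sends cochains to forms. With these maps Wilson defines a star operator
$\bigstar$ on cochains and, on a surface, a period matrix $\Pi_K$. We prove the
following for triangulations whose simplices have uniformly controlled shape.

\begin{thm} \label{thm:A}
For every smooth form $\omega$,
\[
\|\star\omega-W\bigstar R\omega\|\le C\,\|\omega\|_{C^1}\,\eta .
\]
\end{thm}

\begin{thm} \label{thm:B}
If $M$ is a surface with conformal period matrix $\Pi$, then
\[
\|\Pi_K-\Pi\|\le C\,\eta^2 .
\]
\end{thm}

The first statement implies \cite[Theorem 6.4]{W}. The second sharpens
\cite[Theorem 7.12]{W}, which asserts convergence without a rate.

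The idea for Theorem~\ref{thm:B} is that $\Pi$ and $\Pi_K$ are values of one
smooth function at two inner products on $H^1(M;\mathbb R)$. In the first, the
norm of a class is that of its harmonic form $h$. In the second, it is the
least norm of a Whitney form in the class. The second norm lies between
$\|h\|$ and $\|WRh\|$, and by Pythagoras
\[
\|WRh\|^2=\|h\|^2+\|h-WRh\|^2 .
\]
So both theorems reduce to an estimate for $\omega-WR\omega$, which we read off
from an identity.

Section~\ref{sec:back} compares this argument with earlier ones, and
section~\ref{sec:smooth} lists the classical facts we use. The identity and the
precise hypothesis on $K$ are in section~\ref{sec:whitney}. The two theorems
are proved in sections~\ref{sec:star} and~\ref{sec:surfaces}.

The hypothesis needs one comment. The standing assumption in \cite{W} is a lower
bound on fullness. The estimates there are also made in charts in which the
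differentials of the barycentric coordinates are treated as constant. Our
hypothesis includes this setting. In section~\ref{sec:comp} we show that both
theorems are false if fullness is assumed with no control on the barycentric
coordinates.

\section{Background and Acknowledgments} \label{sec:back}

The map $W$ is due to Whitney \cite{Wh}. The estimate for $\omega-WR\omega$ is
due to Dodziuk \cite{Do} and Dodziuk and Patodi \cite{DP}; in \cite{W} it is
obtained as a special case of a longer estimate for cup products. In finite
element theory such bounds are derived from the fact that the interpolant
reproduces constant forms, see \cite{AFW}. Our Theorem~\ref{thm:identity} is a
regrouping of Whitney's formula which displays that fact and the error at the
same time. Uniform bounds on the parametrizations of curved simplices are
customary in that theory, see \cite{CR} and, on manifolds, \cite{Wa}.

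The results of \cite{W} were published in \cite{W1} and \cite{W2}. The short
passage from the interpolation estimate to Theorem~\ref{thm:A} is Wilson's, and
we only trim it. The simplification of that theorem lies in the proof of the
estimate.

For Theorem~\ref{thm:B} the route is different. Wilson's proof uses the
Dodziuk--Patodi theorem on convergence of Hodge decompositions, the convergence
of $\bigstar$ on each Hodge component, bilinear relations for cochains proved
on a $4g$-gon, an approximation lemma for holomorphic forms, and a limiting
argument to normalize the periods. We need none of these steps. Yamaki \cite{Y}
showed that holomorphic cochains approximate holomorphic forms with matching
periods; a statement of this kind comes out here as a corollary.

The closest precedent for our method is the work of Bobenko and Skopenkov
\cite{BS}. They treat a different discretization, the cotangent theory on
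polyhedral surfaces, and deduce convergence of its period matrices from
convergence of energies; see also G\"unther \cite{G}. The plan of comparing
energies first is theirs. Gu and Yau \cite{GY} compute conformal structures
from harmonic forms and the intersection matrix. The linear algebra in
Lemma~\ref{lemma:F} is the usual construction of a compatible complex structure
from an inner product and a symplectic form \cite[\S2.5]{MS}. That the error in
a minimal energy is quadratic is a basic principle of the Ritz method
\cite{SF}. Our contribution is to see that Wilson's $\Pi_K$ is given exactly by
this construction, so that these ideas suffice. We know of no earlier statement
of the rate $\eta^2$ for $\Pi_K$.

\section{Smooth Setting} \label{sec:smooth}

Let $M$ be a closed oriented Riemannian $n$-manifold. We write $|\ |$ for
pointwise norms, $\langle\,,\rangle$ and $\|\ \|$ for the $\mathcal L_2$ inner
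product and norm, and $\|\omega\|_{C^1}=\sup|\omega|+\sup|\nabla\omega|$. The
Hodge star is characterized by
\[
\langle\star\omega,\beta\rangle=\int_M\omega\wedge\beta .
\]
It is a parallel pointwise isometry, so it preserves both norms. The Sobolev
and elliptic inequalities give
\begin{equation} \label{eq:sob}
\|\omega\|_{C^1}\le C\,\|(Id+\Delta)^m\omega\|\qquad\text{for }2m>n/2+1 .
\end{equation}
We need this only to recover the norm used in \cite{W}.

Suppose now that $M$ is a connected surface of genus $g\ge1$, with a canonical
homology basis $a_1,\dots,a_g,b_1,\dots,b_g$. On surfaces we use complex
coefficients. Inner products are extended hermitianly and $\star$ linearly, so
$\langle\star\omega,\beta\rangle=\int_M\omega\wedge\overline\beta$. The
\emph{period vector} of a closed $1$-form or a $1$-cocycle is the column in
$\mathbb C^{2g}$ of its values on the homology basis. The following is
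classical \cite[Chapter III]{FK}.

\begin{thm} \label{thm:classical}
Each $x\in\mathbb C^{2g}$ is the period vector of exactly one harmonic $1$-form
$h_x$, and
\[
\int_M h_x\wedge h_y=x^tQy,\qquad
Q=\begin{pmatrix}0&Id\\-Id&0\end{pmatrix}.
\]
The operator $\star$ preserves harmonic $1$-forms and squares to $-Id$ on them.
Its $(-i)$-eigenspace there is the space of holomorphic $1$-forms.
\end{thm}

The \emph{conformal period matrix} is $\Pi=(\int_{b_k}\omega_j)_{j,k}$, where
$\omega_1,\dots,\omega_g$ are the holomorphic forms with
$\int_{a_k}\omega_j=\delta_{jk}$.

\section{Whitney Forms} \label{sec:whitney}

Let $K$ be a smooth triangulation of $M$, that is, a homeomorphism from a
simplicial complex onto $M$ which is a smooth embedding on each closed simplex.
Its \emph{mesh} $\eta$ is the largest distance in $M$ between the ends of an
edge. Order the vertices, and let $\mu_v$ be the barycentric coordinate of the
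vertex $v$. For a set of vertices $I=\{w_1<\dots<w_j\}$ and $v\notin I$, put
\[
d\mu_I=d\mu_{w_1}\wedge\dots\wedge d\mu_{w_j},\qquad [v,I]=[v,w_1,\dots,w_j].
\]

\begin{defn}
The de Rham map is $R\omega(\tau)=\int_\tau\omega$. The Whitney form of a
$j$-cochain $c$ is given on each $n$-simplex $\sigma$ by
\begin{equation} \label{eq:W}
Wc=j!\sum_v\mu_v\sum_{I\not\ni v}c([v,I])\,d\mu_I ,
\end{equation}
where $v$ runs over the vertices of $\sigma$ and $I$ over sets of $j$ other
vertices of $\sigma$.
\end{defn}

This is Whitney's formula, with its terms grouped by the undifferentiated
factor $\mu_v$. On a $j$-simplex $\tau=[v,I]$ the form $Wc$ restricts to
$j!\,c(\tau)\,d\mu_I$, so $W$ is injective.

For each vertex $v$ of $\sigma$, the functions $\mu_w$ with $w\ne v$ are
coordinates on $\sigma$. Their coordinate vector fields $X_{vw}$ are the images
of the constant edge vectors from $v$ to $w$.

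\begin{defn} \label{defn:regular}
The triangulation $K$ is \emph{$A$-regular} if, on every $n$-simplex and for
all of its vertices $v\neq w$,
\[
|X_{vw}|\le A\eta,\qquad|\nabla X_{vw}|\le A\eta,\qquad|d\mu_w|\le A/\eta .
\]
\end{defn}

The next lemma says that the usual triangulations of bounded fullness qualify.

\begin{lemma} \label{lemma:full}
Fix $\Theta>0$ and finitely many smooth embeddings into $M$ of compact convex
bodies in $\mathbb R^n$. Suppose each $n$-simplex of $K$ has volume at least
$\Theta\eta^n$ and is, with its barycentric coordinates, the image of an affine
simplex under one of these embeddings. Then $K$ is $A$-regular, with $A$
depending only on $M$, $\Theta$ and the embeddings.
\end{lemma}

\begin{proof}
By compactness, these charts are bi-Lipschitz and have bounded Christoffel
symbols. In such a chart $X_{vw}$ is a constant vector of length at most
$C\eta$, which gives the first two bounds. The Euclidean norm of $d\mu_w$ is
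the volume of the face opposite $w$ divided by $n$ times the volume of the
simplex. This is at most $C\eta^{n-1}/(\Theta\eta^n)$.
\end{proof}

In particular the lemma covers all rectilinear subdivisions of a fixed smooth
triangulation with fullness bounded below. Among these are Whitney's iterated
standard subdivisions, whose mesh tends to zero \cite{Wh}, \cite{Do}.

From now on $K$ is $A$-regular, and $C$ denotes a constant depending only on
$M$, on $A$ and, for surfaces, on the homology basis. This is the meaning of
Theorems~\ref{thm:A} and~\ref{thm:B}.

The operator $WR$ has a simple description. It replaces each coefficient of a
form by its mean over a face, and then averages over the choice of origin $v$.

\begin{thm} \label{thm:identity}
Let $\omega$ be a smooth $j$-form and $\sigma$ an $n$-simplex. For each vertex
$v$ of $\sigma$ write $\omega=\sum_{I\not\ni v}f_{v,I}\,d\mu_I$ on $\sigma$,
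and let $m_{v,I}$ be the mean of $f_{v,I}$ over the face $[v,I]$, taken in
barycentric coordinates. Then on $\sigma$
\[
\omega-WR\omega=\sum_v\mu_v\sum_{I\not\ni v}(f_{v,I}-m_{v,I})\,d\mu_I .
\]
\end{thm}

\begin{proof}
On $[v,I]$ the form $\omega$ restricts to $f_{v,I}\,d\mu_I$, and
$\int_{[v,I]}d\mu_I=1/j!$. Hence $j!\,R\omega([v,I])=m_{v,I}$. Insert this in
\eqref{eq:W} and subtract from $\omega=\sum_v\mu_v\,\omega$.
\end{proof}

\begin{cor} \label{cor:app}
For every smooth form $\omega$, we have
$\|\omega-WR\omega\|\le C\,\|\omega\|_{C^1}\,\eta$.
\end{cor}

\begin{proof}
Since $f_{v,I}=\omega(X_{vw_1},\dots,X_{vw_j})$, the Leibniz rule gives
\[
|df_{v,I}|\le(j+1)(A\eta)^j\|\omega\|_{C^1}.
\]
The barycentric segment between two points of $\sigma$ has length at most
$nA\eta$, so $|f_{v,I}-m_{v,I}|\le C\eta^{j+1}\|\omega\|_{C^1}$. Also
$|d\mu_I|\le(A/\eta)^j$. Theorem~\ref{thm:identity} now gives the bound
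pointwise, and we integrate over $M$.
\end{proof}

\section{Combinatorial Star Operator} \label{sec:star}

Give the cochains the Whitney inner product
$\langle c,c'\rangle=\langle Wc,Wc'\rangle$ and the product
$c\cup c'=R(Wc\wedge Wc')$.

\begin{defn}[\cite{W}]
For a $j$-cochain $c$, the $(n-j)$-cochain $\bigstar c$ is determined by
\[
\langle\bigstar c,c'\rangle=(c\cup c')[M]=\int_MWc\wedge Wc'
\qquad\text{for all }c'.
\]
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The definition says that
$\langle W\bigstar c,Wc'\rangle=\langle\star Wc,Wc'\rangle$. Thus
$W\bigstar=P\star W$, where $P$ is the orthogonal projection onto the image of
$W$. Since $P\star\omega$ is the Whitney form nearest to $\star\omega$,
\begin{align*}
\|\star\omega-W\bigstar R\omega\|
&\le\|\star\omega-P\star\omega\|+\|P\star(\omega-WR\omega)\|\\
&\le\|\star\omega-WR\star\omega\|+\|\omega-WR\omega\| .
\end{align*}
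Apply Corollary~\ref{cor:app} to $\star\omega$ and to $\omega$.
\end{proof}

With \eqref{eq:sob} this gives the bound $C\,\|(Id+\Delta)^m\omega\|\,\eta$
stated in \cite{W}.

\section{Applications to Surfaces} \label{sec:surfaces}

Let $M$ be a surface as in section~\ref{sec:smooth}. A $1$-cocycle is
\emph{harmonic} if it is orthogonal to all coboundaries. The cocycles with
period vector $x$ form a coset of the coboundaries. Exactly one of them is
therefore harmonic, namely the one of least norm, and we call it $c_x$.

The operator $\bigstar$ induces an operator $\bigstar_H$ on harmonic cochains
by
\[
\langle\bigstar_Hc,c'\rangle=\int_MWc\wedge\overline{Wc'}
\qquad\text{for all harmonic }c'.
\]
In other words, $\bigstar_H$ is $\bigstar$ followed by orthogonal projection
onto the harmonic cochains.

\begin{defn}[\cite{W}, \cite{W2}]
The space of \emph{holomorphic cochains} is spanned by the eigenvectors of
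$\bigstar_H$ with eigenvalues $-i\lambda$, $\lambda>0$. If
$\varphi_1,\dots,\varphi_g$ is its basis with $\varphi_j(a_k)=\delta_{jk}$, the
\emph{combinatorial period matrix} is $\Pi_K=(\varphi_j(b_k))_{j,k}$.
\end{defn}

The existence of this basis will come out of the proof. We need two lemmas. The
first is Stokes' theorem for Whitney forms.

\begin{lemma} \label{lemma:stokes}
If $c,c'$ are cocycles with period vectors $x,y$, then
\[
\int_MWc\wedge Wc'=x^tQy,\qquad\|Wc\|^2=\|h_x\|^2+\|Wc-h_x\|^2 .
\]
\end{lemma}

\begin{proof}
On the universal cover write $c=\delta u$ and $h_x=dU$. By \eqref{eq:W} and
$\sum\mu_v=1$,
\[
Wc=\sum_{v,w}\big(u(w)-u(v)\big)\mu_v\,d\mu_w=d\Big(\sum_wu(w)\mu_w\Big).
\]
The functions $\sum u(w)\mu_w$ and $U$ have the same periods, so their
difference descends to a function $f$ on $M$. It is continuous, smooth on each
triangle, and satisfies $Wc=h_x+df$. Likewise $Wc'=h_y+df'$.

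We have $\int_Mdf\wedge\beta=0$ if $\beta$ is a smooth closed form or
$\beta=df'$. Indeed, Stokes' theorem applies on each triangle, and the edge
terms cancel in pairs. The same holds with $f$ and $f'$ exchanged. The first
formula now follows from Theorem~\ref{thm:classical}. Taking
$\beta=\star\overline{h_x}$ shows that $df\perp h_x$, which gives the second.
\end{proof}

The second lemma is linear algebra. For a real symmetric positive definite
$2g\times2g$ matrix $B$, put $T_B=-iB^{-1}Q$. Let $V(B)\subset\mathbb C^{2g}$
be the span of the eigenvectors of $T_B$ with positive eigenvalues.

\begin{lemma} \label{lemma:F}
There is a unique $g\times g$ matrix $F(B)$ such that the columns of
$\binom{Id}{F(B)^t}$ are a basis of $V(B)$. It depends smoothly on $B$.
\end{lemma}

\begin{proof}
The matrix $BT_B=-iQ$ is hermitian of signature $(g,g)$. So $T_B$ is
self-adjoint for the inner product $y^*Bx$, it has $g$ positive and $g$
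negative eigenvalues, and $-ix^*Qx>0$ for all nonzero $x\in V(B)$. But
$x^*Qx=0$ if the first $g$ entries of $x$ vanish. Hence $V(B)$ projects
isomorphically onto the first $g$ coordinates, which proves the first claim.

Fix $B_0$, and a circle in the open right half-plane around the positive
eigenvalues of $T_{B_0}$. For $B$ near $B_0$, the integral
$E(B)=\frac1{2\pi i}\oint(z-T_B)^{-1}dz$ over this circle is a projection onto
$V(B)$, and it is smooth in $B$. Write
$E(B)\binom{Id}{F(B_0)^t}=\binom{Y(B)}{Z(B)}$. Then $Y(B_0)=Id$, so
$F(B)^t=Z(B)Y(B)^{-1}$ near $B_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Define real symmetric positive definite matrices $G$ and $G_K$ by
\[
\langle h_x,h_y\rangle=y^*Gx,\qquad\langle c_x,c_y\rangle=y^*G_Kx .
\]
By Theorem~\ref{thm:classical} and Lemma~\ref{lemma:stokes},
\[
\langle\star h_x,h_y\rangle=-y^*Qx=\langle\bigstar_Hc_x,c_y\rangle .
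\]
So, on period vectors, $i\star$ acts by $T_G$ and $i\bigstar_H$ acts by
$T_{G_K}$. The holomorphic forms and cochains thus correspond to $V(G)$ and
$V(G_K)$. By Lemma~\ref{lemma:F} the basis $\varphi_j$ exists and is unique,
and
\[
\Pi=F(G),\qquad\Pi_K=F(G_K).
\]

Let $x$ be real. The cochain $Rh_x$ is a cocycle with period vector $x$, and
$c_x$ has the least norm among such cocycles. Applying Lemma~\ref{lemma:stokes}
to both gives
\[
\|h_x\|^2\le\|Wc_x\|^2\le\|WRh_x\|^2=\|h_x\|^2+\|h_x-WRh_x\|^2 .
\]
By Corollary~\ref{cor:app} the last term is at most $C\eta^2\|h_x\|^2$, since
all norms on the finite-dimensional space of harmonic forms are equivalent.
Therefore
\begin{equation} \label{eq:squeeze}
G\le G_K\le(1+C\eta^2)\,G .
\end{equation}
As $\eta\le\operatorname{diam}M$, the matrices $G$ and $G_K$ lie in a fixed
compact convex set of positive definite matrices. On this set $F$ is Lipschitz,
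so $\|\Pi_K-\Pi\|\le C\|G_K-G\|\le C\eta^2$.
\end{proof}

The approximation of holomorphic forms is now a consequence.

\begin{cor}
For $1\le j\le g$, we have $\|W\varphi_j-\omega_j\|\le C\eta$.
\end{cor}

\begin{proof}
Let $x$ be the period vector of $\varphi_j$. By Theorem~\ref{thm:B} it is
bounded, and $\|h_x-\omega_j\|\le C\eta^2$. By Lemma~\ref{lemma:stokes} and
\eqref{eq:squeeze}, $\|W\varphi_j-h_x\|^2=x^*(G_K-G)x\le C\eta^2$.
\end{proof}

\begin{cor}
The period matrix of any closed Riemann surface is a limit of combinatorial
period matrices.
\end{cor}

\begin{proof}
Choose a conformal metric, and apply Theorem~\ref{thm:B} to the standard
subdivisions of a smooth triangulation.
\end{proof}

\section{Computation for $S^1$ and the Torus} \label{sec:comp}

Mesh and fullness depend only on the simplices as subsets of $M$, whereas $W$
depends on their barycentric coordinates. The two examples below show that
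some control of these coordinates has to be part of the hypothesis, in
\cite{W} as here. For $N\ge3$ let
\[
\psi_N(s)=s+\frac{\sin2\pi Ns}{4\pi N}.
\]
This is a diffeomorphism of $\mathbb R/\mathbb Z$ fixing the points $k/N$. Its
derivative lies in $[\frac12,\frac32]$. Between consecutive points $k/N$, the
mean of $\psi_N'$ is $1$ and the mean of $(\psi_N')^2$ is $9/8$.

\begin{ex}
Pull back by $\psi_N$ the triangulation of $\mathbb R/\mathbb Z$ into $N$ equal
edges. The mesh is $1/N$ and the fullness is $1$. On each edge, a Whitney
$1$-form is a constant multiple of $\psi_N'\,ds$. The squared distance from
$\star1=ds$ to the Whitney forms is therefore $1-8/9$, and
$\|\star1-W\bigstar R1\|\ge1/3$ for every $N$.
\end{ex}

\begin{ex}
The flat torus $\mathbb R^2/\mathbb Z^2$ has $\Pi=i$. Divide it into an
$N\times N$ grid of squares, cut these by parallel diagonals, and pull the
triangulation back by $(s,t)\mapsto(\psi_N(s),t)$. The result $K_N$ has mesh
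$\sqrt2/N$ and fullness at least $1/6$.

The form $\alpha=x_1\psi_N'(s)\,ds+x_2\,dt$ is the Whitney form of a cocycle
with period vector $x$. The numbers $\langle\alpha,d\mu_v\rangle$ are all equal
by translation symmetry, and their sum is zero. So this cocycle is harmonic,
and $G_{K_N}=\operatorname{diag}(9/8,1)$. The space $V(G_{K_N})$ is spanned by
$(1,3i/\sqrt8)^t$. Hence $\Pi_{K_N}=3i/\sqrt8\ne\Pi$ for every $N$.
\end{ex}

In both examples the first and third bounds of Definition~\ref{defn:regular}
hold uniformly in $N$. Only the bound on $\nabla X_{vw}$ fails.

\end{document}
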